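\documentclass[a4paper]{article}
\usepackage{amsmath}
\newcommand{\as}{\alpha_S}
\newcommand{\nb}{\bar n}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}

\begin{document}

\begin{center}
{\large\bf ON THE pQCD PREDICTION FOR THE PION FORM FACTOR BEYOND TWO LOOPS: END-POINT LOGARITHMS TO ALL ORDERS}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\noindent
We resum the end-point logarithms of the leading-twist hard-scattering amplitude for the pion electromagnetic form factor at next-to-leading logarithmic accuracy. When both spectators are soft, two soft operators mix and the single logarithms sum to a hypergeometric function. The result reproduces the corresponding terms of the known two-loop amplitude, predicts the four highest powers of logarithms at three loops, and determines the argument of the coupling in the end-point region.

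\medskip\noindent
PACS numbers: 13.40.Gp, 12.38.Bx, 12.38.Cy\\
Keywords: pion form factor, end-point logarithms, resummation, scale setting

\section{\it Introduction}

At large momentum transfer $Q$, perturbative QCD (pQCD) expresses the pion form factor through two distribution amplitudes (DAs) and a calculable hard-scattering amplitude \cite{sHSA}. How large $Q$ must be is an old question. It concerns both the soft contributions \cite{soft} and the radiative corrections at leading twist. Here we deal with the latter.

The next-to-leading order (NLO) correction \cite{NLO} is large. Meli\'c, Ni\v{z}i\'c and Passek \cite{MNP} gave the complete NLO prediction and showed that the correction is reduced when the renormalization scale is tied to the parton virtualities. They compared the gluon virtuality, a mean of gluon and quark virtualities, and the Brodsky--Lepage--Mackenzie (BLM) scale \cite{BLM}. The present state of the art is the two-loop (NNLO) amplitude of Chen et al.\ \cite{Chen} and Ji et al.\ \cite{Ji}, to which scale setting was applied in \cite{PMC}. This correction is large too. The amplitude gains two logarithms of the spectator momentum fractions per loop, and Ref.~\cite{Chen} left open whether they can be resummed.

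An early treatment of the double logarithms, using nonstandard light-cone wave functions, was given by Feng and Ma \cite{FM}. For the photon-to-pion transition form factor, Schoenleber \cite{Sch} derived an end-point factorization formula, recently confirmed at three loops \cite{TFF}. That process has one soft parton and a leading-power current. The electromagnetic form factor has two soft partons, three scales, and a current that starts at subleading power.

In this work we obtain its next-to-leading logarithmic (NLL) resummation, both when one spectator is soft and when both are. The results are Eqs.~(\ref{edge}) and (\ref{main}). We use soft-collinear effective theory (SCET) with its usual premises: the expansion in hard, hard-collinear and soft modes, and the renormalizability of Wilson-line operators. The loop corrections to the pion form factor are not used in deriving these two formulas, so they provide an independent test.

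\section{\it Pion electromagnetic form factor in the end-point region}

Let $x$ and $y$ be the momentum fractions of the incoming and outgoing \emph{spectator} (called $\bar x,\bar y$ in \cite{MNP}), and let $\bar z=1-z$. With DAs normalized to unity, $f_\pi=131$ MeV and $\overline{\rm MS}$ factorization scale $\mu$,
\begin{equation}
F_\pi(Q^2)=\frac{2\pi C_Ff_\pi^2}{N_cQ^2}\int_0^1\!dx\int_0^1\!dy\;
\phi(y,\mu)\,\frac{R(x,y,\mu)}{xy}\,\phi(x,\mu).
\end{equation}
We write $a=\as/4\pi$, $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3-\dots$, and at $\mu=Q$
\begin{equation}
\frac{R}{\as(Q^2)}=1+\sum_{l\ge1}\Big(\frac{\as(Q^2)}{\pi}\Big)^lR^{(l)}
=\exp\sum_{l\ge1}a^l(Q^2)E_l .
\end{equation}
NLL accuracy means that all terms of $E_l$ with $l$ or more large logarithms are retained. We call $x\to0$ at fixed $y$ the \emph{edge}, and $x,y\to0$ the \emph{corner}.

We need three known ingredients. The first is the evolution of the DA \cite{sHSA}, which gives $dR/d\ln\mu^2=-a(\cV_x+\cV_y)R+\dots$ with
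\begin{align}
\cV g(y)&=2C_F\,y\int_0^1dz\,V(z,y)\Big[\frac{g(z)}z-\frac{g(y)}y\Big],\label{V}\\
V(z,y)&=\frac zy\Big(1+\frac1{y-z}\Big)\theta(y-z)+(z\to\bar z,\;y\to\bar y).\nonumber
\end{align}
In particular $\cV1=2C_F(\tfrac32+\ln y)$. For small $y$ and $|\rho|<1$,
\[
\cV y^\rho=2C_F\big[\ln y+\tfrac32-\psi(1+\rho)-\psi(1-\rho)-2\gamma_E\big]y^\rho .
\]
To all orders, the coefficient $2C_Fa$ of $\ln y$ becomes $\Gamma_c/2$ \cite{Sch}, where
\[
\Gamma_c=4C_Fa(1+Ka+\dots),\qquad K=\Big(\frac{67}9-\frac{\pi^2}3\Big)N_c-\frac{10}9n_f
\]
is the cusp anomalous dimension. The ansatz $N(\mu)y^{\rho(\mu)}$ solves the evolution equation, as in \cite{LN}. At NLL, a function that is constant at the scale $\mu_0$ acquires the factor
\begin{gather}
U(y;\mu_0,\mu)=y^\rho\,G(\rho)\Big[\frac{\as(\mu^2)}{\as(\mu_0^2)}\Big]^{3C_F/\beta_0},\label{U}\\
\rho=-\int_{\mu_0^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\frac{\Gamma_c}2,\qquad
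G(\rho)=e^{-2\gamma_E\rho}\,\frac{\Gamma(1-\rho)}{\Gamma(1+\rho)} .\nonumber
\end{gather}

The second ingredient is the hard coefficient of the quark form factor, which at NLL is
\begin{equation}
C_V(Q,\mu_0)=\exp\int_{Q^2}^{\mu_0^2}\frac{d\mu^2}{\mu^2}
\Big[\frac{\Gamma_c}2\ln\frac{Q^2}{\mu^2}-3C_Fa\Big].
\end{equation}

The third is the subleading-power current \cite{NLP,VMS}. Let the pion momenta be $Qn/2$ and $Q\nb/2$, with $n\cdot\nb=2$, and let $\lambda$ be the SCET expansion parameter. The leading-power current $\bar\chi_{\nb}\gamma_\perp^\mu\chi_n$ is transverse and does not contribute to $F_\pi$. The longitudinal component starts at $O(\lambda)$:
\begin{equation}
(n+\nb)\cdot J\;\propto\;C_V\,A+\int_0^1d\tau\,C_B(\tau)\,[B_n(\tau)+B_{\nb}(\tau)] .
\end{equation}
Here $A=\frac12\bar\chi_{\nb}\gamma_\perp\!\cdot(i\overrightarrow D_\perp-i\overleftarrow D_\perp)\chi_n$, and reparametrization invariance fixes its coefficient to be $C_V$. The operators $B$ contain, in place of the derivative, a transverse collinear gluon carrying the fraction $\tau$ of the momentum of its sector.

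The ratio $g=C_B/C_V$ equals 1 at tree level and obeys $dg/d\ln\mu^2=a\cH g+O(a^2)$; the cusp term cancels in the ratio. The one-loop quark--gluon kernel \cite{VMS}, written in momentum fractions with $\hat g(\tau)=g(\tau)/\tau$, is
\begin{align}
\cH g(\tau)={}&\Big(N_c\ln\tau-\frac{\ln\bar\tau}{N_c}\Big)g(\tau)\nonumber\\
&+N_c\,\tau\int_0^1\frac{d\alpha}\alpha\big[2\hat g(\tau)-\bar\alpha\,\hat g(\tau+\alpha\bar\tau)-\bar\alpha^2\hat g(\bar\alpha\tau)\big]\label{H}\\
&-2\tau\int_0^1\!d\alpha\!\int_0^1\!d\beta\,\bar\beta\Big[N_c\,\theta(\bar\beta-\alpha)+\frac{\theta(\alpha-\bar\beta)}{N_c}\Big]\hat g(\alpha\bar\tau+\bar\beta\tau).\nonumber
\end{align}
For $g=1$ the second line is $N_c(1-\ln\tau/\bar\tau)$ and the third is $N_c\tau\ln\tau/\bar\tau-(1+\bar\tau\ln\bar\tau/\tau)/N_c$. Hence
\begin{equation}
\cH1=2C_F-\frac{\vartheta(\tau)}{N_c},\qquad \vartheta(\tau)=\frac{\ln\bar\tau}\tau,\qquad
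\lim_{\tau\to0}\cH1=N_c .\label{H1}
\end{equation}

Consider first the edge, $x\sim\lambda^2$. The soft incoming spectator enters the $\nb$ sector through the $O(\lambda)$ soft-quark Lagrangian \cite{L1}. Together with the current this gives the power of the Born term, so no further suppressed vertex is allowed. Soft and $n$-collinear loops are scaleless, because all their external momenta are parallel to $n$. The operator $A$ gives the total transverse momentum of a sector, which vanishes. Only $B_{\nb}$ remains:
\begin{equation}
R=\int_0^1d\tau\,C_B(\tau,Q,\mu)\,\mathcal J(\tau,y,xQ^2,\mu),\qquad
\mathcal J=\as\,\delta(\tau-y)+O(\as^2).\label{edgefac}
\end{equation}
This jet function is the one met in $B\to\pi$ spectator scattering, where its $\tau$ integral is known to converge \cite{Bpi}. The coefficient $C_B$ is at most logarithmically singular at $\tau=0,1$, since a pole would require the slow parton to factorize from a leading-power longitudinal current.

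In the corner, $x\sim y\sim\lambda^2$, both spectators are soft and each collinear sector contains one on-shell quark. The Born term is of order $\lambda^2$ relative to an eikonal exchange. Once soft gluons are decoupled into Wilson lines $Y_n$ and $Y_{\nb}$, a collinear loop has a scale only if its sector contains a subleading Lagrangian insertion. This leaves two contributions at order $\lambda^2$:
\begin{enumerate}
\item[(i)] the operator $A$ with a soft derivative and no collinear loops;
\item[(ii)] an $O(\lambda)$ current with one $O(\lambda)$ insertion in the same sector. This needs at least one collinear loop, since the external quarks have no transverse momentum.
\end{enumerate}
A single soft-quark insertion has no matrix element between the two spectators. The gluonic insertion depends on the soft field only through $\cA_n^\mu=Y_n^\dagger[iD_\perp^\mu Y_n]$, or its $\nb$ counterpart, on the light ray \cite{L1,LNS}. The soft operators are therefore
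\begin{equation}
O_1^\mu(s)=\cA^\mu_{\nb}(s\nb)\,[Y_{\nb}^\dagger Y_n](0),\qquad
O_2^\mu(s)=[Y_{\nb}^\dagger Y_n](0)\,\cA_n^\mu(sn).
\end{equation}
Contribution (i) is $\frac12[O_1(0)+O_2(0)]$. From the definitions,
\begin{equation}
O_2^\mu(0)-O_1^\mu(0)=i\partial_\perp^\mu\,[Y_{\nb}^\dagger Y_n].\label{Ward}
\end{equation}

Let $\omega$ be the momentum conjugate to $s$, with signs such that at tree level $\omega=xQ$ in $O_1$ and $\omega=yQ$ in $O_2$. In $4-2\epsilon$ dimensions the collinear matrix element in (ii) has the unique structure $T^a\gamma_\perp^\mu$, and its $k$-loop term scales as $(\omega Q)^{-k\epsilon}$. Thus, up to power corrections in $x$ and $y$,
\begin{equation}
R^{\rm bare}=C_V^{\rm bare}\sum_{i=1,2}\;\sum_{k\ge0}\kappa_k\int d\omega\Big(\frac\omega Q\Big)^{-k\epsilon}\langle O_i(\omega)\rangle,
\qquad \kappa_0=\tfrac12 .\label{bare}
\end{equation}
The matrix elements are normalized so that $\int d\omega\,\langle O_i\rangle=\as$ at tree level. The coefficients $\kappa_k=O(a^k)$ are series in $a(Q^2)$ and do not depend on the soft state. We shall not need their values for $k\ge1$. What matters is that $\kappa_0=\frac12$ is exact.

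\section{\it Resummation and the choice of scales}

At the edge, $\mathcal J$ has no large logarithms at $\mu_j^2=xQ^2$. We evolve $C_B$ in (\ref{edgefac}) from $Q$ to $\mu_j$, and then $R$ from $\mu_j$ to $\mu$. At NLL this gives
\begin{equation}
\boxed{R=\as(xQ^2)\,C_V(Q,\mu_j)\,U(x;\mu_j,\mu)\,
\big[e^{\varphi(\mu)\cV}e^{\varphi(Q)\cH}\,1\big](y)}\label{edge}
\end{equation}
with $\varphi(\mu)=\beta_0^{-1}\ln[\as(\mu^2)/\as(xQ^2)]$.

The corner is harder, because the $\omega$ integrals in (\ref{bare}) diverge at large $\omega$ as $\epsilon\to0$. We first construct finite soft functions, then derive the evolution equations and their boundary conditions, and finally solve them.

Introduce $\nu_1=Qe^{-u}$ and $\nu_2=Qe^{-v}$, set $t=u+v$ and $\mu^2=\nu_1\nu_2$, and define, in any soft state,
\[
m_1(\eta)=\int d\omega\Big(\frac\omega{\nu_1}\Big)^{-\eta}\langle O_1(\omega)\rangle,\qquad
m_2(\eta)=\int d\omega\Big(\frac\omega{\nu_2}\Big)^{\eta}\langle O_2(\omega)\rangle .
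\]
The cusp divergence and the infrared poles of the external partons are common to $m_1$ and $m_2$. They are removed by the renormalization factor of $C_V$ and the usual infrared subtraction, which for the pion is that of the DAs. We take this as done. The remaining singularities are of two kinds.

(a) At fixed small $\eta\ne0$, the poles in $\epsilon$ are removed by a state-independent factor $z_i(\eta)$. Indeed, by dimension and boost invariance, the counterterms of $O_i(s)$ are integrals of $O_i(s')$ with kernels depending on $s'/s$. The moments diagonalize them.

(b) At fixed $\epsilon$, large $\omega$ produces poles in $\eta$. In this limit the field in $O_1$ is $n$-collinear. As in (ii), its loops have a scale only through an $O(\lambda)$ insertion, which couples them to $\cA_n$. Dimension and boost invariance then give
\[
O_1(\omega)\to\frac1\omega\sum_{k\ge1}\sigma_k\int d\omega'\,(\omega\omega')^{-k\epsilon}O_2(\omega'),\qquad\sigma_k=O(a^k).
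\]
So $m_1$ has simple poles at $\eta=-k\epsilon$, with residues equal to $m_2(-k\epsilon)$ times state-independent numbers. Likewise $m_2$ has simple poles at $\eta=k\epsilon$, with residues proportional to $m_1(k\epsilon)$. Small $\omega$ gives no poles near $\eta=0$: there the transverse momentum of any loop with a scale tends to zero, and $\cA$ vanishes with it.

A similar pattern occurs where Regge trajectories cross, and we follow Ref.~\cite{CH} in seeking a basis that is regular at the crossing. Take two reference states with independent tree-level columns $(m_1,m_2)^T$, for example the two linear polarizations of a gluon with $\nb\cdot k=\nu_1$ and $n\cdot k=\nu_2$. Let $W(\eta)$ be the matrix of these columns, multiplied on the right by the inverse of its tree value. Then $W=1+O(a)$, and it depends on $u,v$ only through $a(\mu^2)$. For any state put
\begin{equation}
S(\eta)=W^{-1}(\eta)\,m(\eta).
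\end{equation}
By Cramer's rule, the components of $S$ are ratios of determinants formed from two states. The poles (b) cancel in each determinant, and the factor $z_1z_2$ from (a) cancels in the ratio. Hence $S$ is holomorphic in a small disk around $\eta=0$ and is finite on its boundary as $\epsilon\to0$. By Cauchy's formula it is regular at $\eta=\epsilon=0$, order by order in $a$.

Define the row vectors
\begin{gather}
w_1(\eta)=e^{\eta u}(W_{11},W_{12}),\qquad w_2(\eta)=e^{-\eta v}(W_{21},W_{22}),\nonumber\\
h(u,v)=\sum_{k\ge0}\kappa_k\,[\,w_1(k\epsilon)+w_2(-k\epsilon)\,].\label{h}
\end{gather}
Both $w_i(\eta)$ are eigenfunctions of $\Delta=\partial_u-\partial_v$ with eigenvalue $\eta$. Equation (\ref{bare}) therefore becomes
\begin{equation}
R=C_V(Q,\mu)\sum_{j=1,2}S_j(\Delta)\,h_j(u,v),\label{fac}
\end{equation}
where $\Delta$ acts only on $h$. The same formula gives the subtracted amplitudes of the reference states. These are finite, and for them $S$ is the invertible tree-level matrix. Hence $h$ is finite as $\epsilon\to0$.

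Now define a matrix $\gamma(\eta)=O(a)$ by
\[
W\gamma=-\frac{dW}{dt}-\eta\begin{pmatrix}0&W_{12}\\-W_{21}&0\end{pmatrix}.
\]
Apart from the finite anomalous dimension of the common subtraction, $\partial_uS=[\gamma-\eta\,{\rm diag}(1,0)]S$ in every state. So $\gamma$ is also regular at $\eta=\epsilon=0$. Differentiating $w_1$ and $w_2$ and summing as in (\ref{h}) gives the all-order equations
\begin{equation}
\partial_vh_1=-\sum_i\gamma_{i1}(\Delta)\,h_i,\qquad
\partial_uh_2=-\sum_i\gamma_{i2}(\Delta)\,h_i .\label{RG}
\end{equation}

The identity (\ref{Ward}) constrains $\gamma$. Its right-hand side is a total derivative of the plain cusp and has only the common divergences. Hence $w_1(0)-w_2(0)=(1,-1)+O(a)$ is finite. It solves (\ref{RG}) with $\Delta=0$, and at $\epsilon=0$ its derivatives are $O(a^2)$. It follows that
\begin{equation}
\gamma_{11}=\gamma_{21}=c\,a,\qquad\gamma_{12}=\gamma_{22}=c'a,\label{gam}
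\end{equation}
up to terms of order $a\eta$ and $a^2$, with constants $c$ and $c'$.

The boundary conditions follow from pole cancellation, an argument of the type used in \cite{ddim}. In $4-2\epsilon$ dimensions, $a(\mu^2)$ is a series in $e^{\epsilon t}$ without constant term, whose $k$th coefficient is $O(a^k(Q^2))$. By (\ref{h}), the coefficient of $a^l(Q^2)$ in $h_1(u,0)$ is then a polynomial of degree at most $l$ in $p=e^{\epsilon u}$. We write it as
\[
\sum_{k=0}^lb_k(\epsilon)\Big(\frac{p-1}\epsilon\Big)^k .
\]
Since $(p-1)/\epsilon\to u$ and $h$ is finite, all $b_k$ are finite. At $p=0$ we have $W=1$ and $h_1=\kappa_0=\frac12$. For $l\ge1$ the polynomial therefore vanishes at $p=0$, which forces $b_l=O(\epsilon)$. So $h_1(u,0)$ has no term $a^lu^l$. The same argument applies to $h_2$, and at NLL
\begin{equation}
h_1(u,0)=h_2(0,v)=\tfrac12 .
\end{equation}

We integrate (\ref{RG}) from these boundaries. Each iteration adds at least one power of $a$ and at most one logarithm, while each $\Delta$ removes a logarithm. At NLL only (\ref{gam}) contributes, with the one-loop coupling $a_t\equiv a(Q^2e^{-t})=1/[\beta_0(T-t)]$, where $T=1/[\beta_0a(Q^2)]$. The sum $f=h_1+h_2$ obeys
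\begin{equation}
f(u,v)=1-c'\!\int_0^u\!du'\,a_{u'+v}\,f(u',v)-c\!\int_0^v\!dv'\,a_{u+v'}\,f(u,v').\label{Vol}
\end{equation}

We choose $u=-\ln x$ and $v=-\ln y$, so that the scale in (\ref{fac}) is $\mu_s^2=xyQ^2$. Then $S_j=\as(\mu_s^2)[1+O(a)]$ has no large logarithms, and $R(\mu_s)=\as(\mu_s^2)C_V(Q,\mu_s)f$. Derivatives of $R$ with respect to $\ln x$ and $\ln y$ at this fixed scale cost a power of $a$. The evolution to any other scale is therefore given by one factor (\ref{U}) for each pion.

At one loop and $\mu=Q$, the resulting coefficient of $a\ln x$ is $2C_F\ln y+3C_F+c'-\beta_0$. For $x\ll y\ll1$ it must agree with $(\cV+\cH)1-\beta_0$ from (\ref{edge}). Equation (\ref{H1}) gives $c'=N_c$, and the symmetry $x\leftrightarrow y$ gives $c=N_c$.

To solve (\ref{Vol}), put $r=N_c/\beta_0$ and $f=(1-t/T)^r\,\Phi$. Applying $\partial_u\partial_v$ yields
\begin{equation}
\partial_u\partial_v\Phi=\frac{r(r-1)}{(T-t)^2}\,\Phi,\qquad\Phi(u,0)=\Phi(0,v)=1 .\label{EPD}
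\end{equation}
The variable $z=uv/[T(T-t)]$ satisfies
\[
\partial_uz\,\partial_vz=\frac{z(1+z)}{(T-t)^2},\qquad \partial_u\partial_vz=\frac{1+2z}{(T-t)^2}.
\]
For $\Phi=\Phi(z)$, Eq.~(\ref{EPD}) thus reads $z(1+z)\Phi''+(1+2z)\Phi'=r(r-1)\Phi$. Its regular solution is
\[
\Phi={}_2F_1(r,1-r;1;-z)=(1+z)^{-r}\,{}_2F_1\Big(r,r;1;\frac z{1+z}\Big).
\]
This is the only solution, since (\ref{Vol}) is a Volterra equation. Using $1+z=(T-u)(T-v)/[T(T-t)]$, we obtain the NLL amplitude in the corner:
\begin{equation}
\boxed{R=\alpha_{\rm eff}(x,y)\;C_V(Q,\mu_s)\;U(x;\mu_s,\mu)\;U(y;\mu_s,\mu)}\label{main}
\end{equation}
where
\begin{align}
\alpha_{\rm eff}&=\as(xyQ^2)^{1-2r}\,\big[\as(xQ^2)\,\as(yQ^2)\big]^r\;{}_2F_1(r,r;1;\xi),\label{aeff}\\
\xi&=\Big[\frac{\as(xQ^2)}{\as(Q^2)}-1\Big]\Big[\frac{\as(yQ^2)}{\as(Q^2)}-1\Big].\nonumber
\end{align}

These formulas answer the scale question of \cite{MNP} in the corner. At $\mu^2=xyQ^2$ the amplitude is the Born term with coupling $\alpha_{\rm eff}$, times the Sudakov factor $C_V$. The gluon virtuality, and the BLM scale proportional to it, correspond to the large-$\beta_0$ limit $r\to0$. For three flavors $r=1/3$, and
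\[
\alpha_{\rm eff}=\big[\as(xyQ^2)\,\as(xQ^2)\,\as(yQ^2)\big]^{1/3}\,{}_2F_1(\tfrac13,\tfrac13;1;\xi).
\]
The prefactor is the geometric mean of the couplings at the gluon virtuality and the two quark virtualities. To first order it amounts to the renormalization scale $\mu_R^2=(xy)^{2/3}Q^2$.

\section{\it Two-loop test and three-loop results}

We set $\mu=Q$. Numbers refer to $N_c=n_f=3$, so that $\beta_0=9$, $\beta_1=64$ and $K=19-\pi^2$. Equation (\ref{main}) reads
\[
R=\as(Q^2e^{-t})\,G^2(\rho)\,\Phi\,\exp\int_0^tds\Big[\frac{\Gamma_c}2(t-s)-(3C_F+N_c)\,a\Big],
\]
with the couplings in the integrand taken at $Q^2e^{-s}$ and two-loop running in the cusp term. With $a=a(Q^2)$ we have
\[
\Phi=1+N_c(N_c-\beta_0)\,a^2uv\,(1+\beta_0at)+O(a^4),\qquad \ln G=\tfrac23\zeta_3\rho^3+O(\rho^5).
\]
Let $L=\ln xy$ and $b=3C_F+N_c-\beta_0$. The NLL terms are
\begin{align}
E_1={}&C_FL^2+bL,\nonumber\\
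E_2={}&-\tfrac13C_F\beta_0L^3+\big(C_FK-\tfrac12\beta_0b\big)L^2+N_c(N_c-\beta_0)\ln x\ln y,\label{E}\\
E_3={}&\tfrac16C_F\beta_0^2L^4+\tfrac13\big[\beta_0^2b-C_F(\beta_1+2\beta_0K)+32\zeta_3C_F^3\big]L^3\nonumber\\
&-\beta_0N_c(N_c-\beta_0)\,L\ln x\ln y .\nonumber
\end{align}

The diagrammatic results, Eqs.~(A1a) and (A2a) of \cite{Chen}, are
\begin{align*}
R^{(1)}&=\tfrac1{36}\big(12L^2-18L+30-\pi^2\big),\\
R^{(2)}&=\tfrac1{18}\Big[L^4-\tfrac{15}2L^3+\big(\tfrac{367}8-\tfrac53\pi^2\big)L^2-\tfrac{81}4\ln x\ln y\Big]+d_1L+d_0,
\end{align*}
with constants $d_1$ and $d_0$ given there. From $E_1=4R^{(1)}$ and $E_2=16R^{(2)}-8(R^{(1)})^2$ we find $E_1=\frac43L^2-2L+O(1)$ and
\[
E_2=-4L^3+\big(\tfrac{103}3-\tfrac43\pi^2\big)L^2-18\ln x\ln y+O(L),
\]
in agreement with (\ref{E}). The last coefficient tests the operator mixing. Simple exponentiation of the first iteration of (\ref{Vol}) would give $-N_c\beta_0=-27$ instead of $-18$.

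At the edge, put $e_1=(\cV+\cH)1$ and $e_2=(\frac12\cV^2+\cV\cH+\frac12\cH^2)1$. Equation (\ref{edge}) gives
\begin{align*}
E_1&=C_F\ln^2x+(e_1-\beta_0)\ln x,\\
E_2&=-\tfrac13C_F\beta_0\ln^3x+\big[C_FK-\tfrac12\beta_0(e_1-\beta_0)+e_2-\tfrac12e_1^2\big]\ln^2x .
\end{align*}
Reference \cite{Chen} displays the limit $y\to1$. With $\ell=\ln\bar y$, the integrals (\ref{V}) and (\ref{H}) become
\begin{gather*}
\cV\ln y\to-2C_F(1+\zeta_2),\qquad \cV\vartheta\to C_F(\ell^2+\ell+2-4\zeta_2),\\
\cH\vartheta\to N_c\big(1+\ell-\tfrac12\ell^2\big)-(\ell^2+2-2\zeta_2)/N_c .
\end{gather*}
Hence $e_1=(20-\ell)/3$ and $e_2=-\frac5{36}\ell^2-\frac{25}{18}\ell+\frac{313}{18}-\frac{17}{54}\pi^2$, so that
\begin{align*}
E_1&=\tfrac43\ln^2x-\tfrac13(7+\ell)\ln x,\\
E_2&=-4\ln^3x+\big(31-\tfrac{89}{54}\pi^2+\tfrac73\ell-\tfrac7{36}\ell^2\big)\ln^2x .
\end{align*}
Exactly these terms follow from Eqs.~(A1b) and (A2b) of \cite{Chen}, which read
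\begin{align*}
12R^{(1)}={}&4\ln^2x-(7+\ell)\ln x+15-\ell,\\
18R^{(2)}={}&\ln^4x-\big(8+\tfrac12\ell\big)\ln^3x
+\big(\tfrac{2181-89\pi^2}{48}+3\ell-\tfrac5{32}\ell^2\big)\ln^2x+O(\ln x).
\end{align*}

At three loops, $R^{(3)}=R^{(1)}R^{(2)}-\frac13(R^{(1)})^3+E_3/64$. In the corner we therefore predict
\begin{align}
R^{(3)}={}&\frac{L^6}{162}-\frac{L^5}9+\Big(\frac{1045}{864}-\frac{19\pi^2}{648}\Big)L^4
+\Big(\frac{d_1}3-\frac{715}{144}+\frac{25\pi^2}{144}+\frac{32\zeta_3}{81}\Big)L^3\nonumber\\
&-\Big(\frac38L^2-\frac{99}{32}L\Big)\ln x\ln y+\dots,\label{R3}
\end{align}
where the omitted terms contain at most two logarithms.

To pass to the form factor, we expand $\phi=6x\bar x\sum_mB_mC_m^{3/2}(2x-1)$, with $m$ even and $B_0=1$, and write
\begin{equation}
Q^2F_\pi=8\pi f_\pi^2\sum_{m,n}B_m(Q)\,B_n(Q)\,R_{mn}.
\end{equation}
The moments of the end-point terms follow from
\[
\int_0^1dx\,2\bar x\,x^\rho\,C_m^{3/2}(2x-1)=(m+1)(m+2)\frac{\Gamma(1+\rho)\Gamma(m+1-\rho)}{\Gamma(1-\rho)\Gamma(m+3+\rho)} .
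\]
At large $m$ this approaches $x_m^\rho/G(\rho)$, with $x_m=e^{-2\gamma_E}/[(m+1)(m+2)]$. So the resummed moment $R^{\rm NLL}_{mn}$ is (\ref{main}) at $x=x_m$, $y=x_n$, with $G$ replaced by 1. The matched prediction is
\begin{equation}
R_{mn}=R_{mn}^{\rm NLL}\,\exp\sum_{l=1,2}a^l(Q^2)\big(E_{l,mn}^{\rm exact}-E_{l,mn}^{\rm NLL}\big).\label{match}
\end{equation}
It contains the complete NNLO result \cite{Chen,Ji} and the NLL corner logarithms to all orders.

Table~1 follows by direct substitution. Matched at NLO only, the resummation gives the exact two-loop coefficient to 15\% for the asymptotic DA and to about 3\% for $m=n=6$. The last column is the three-loop term of (\ref{match}). It is only an estimate of the full coefficient, least reliable for $m=n=0$, where $|L|$ is not large.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
$m=n$&$\ln x_mx_n$&$R^{(1)}_{mn}$&$R^{(2)}_{mn}$&$R^{(2)}_{mn}$&$R^{(3)}_{mn}$\\
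&&exact&exact&NLO+NLL&NNLO+NLL\\
\hline
0&$-3.70$&6.58&57.2&48.5&$4\times10^2$\\
2&$-7.28$&21.43&410&381&$7.0\times10^3$\\
4&$-9.11$&32.55&843&805&$1.9\times10^4$\\
6&$-10.36$&41.36&1289&1245&$3.5\times10^4$\\
\hline
\end{tabular}
\caption{Coefficients of $(\as/\pi)^l$ in $R_{mn}/\as$, with all scales equal to $Q$. The exact values are those of Table~I of \cite{Chen}, divided by 9.}
\end{table}

\section{\it Conclusions}

The end-point logarithms of the pion electromagnetic form factor are resummed at NLL by Eqs.~(\ref{edge}) and (\ref{main}). Both formulas agree with the published end-point limits of the two-loop amplitude. They extend the NNLO prediction by the three-loop terms (\ref{R3}) and their analogues at every higher order. In the corner they replace the choice among trial renormalization scales by the calculated coupling (\ref{aeff}).

This is not a complete three-loop calculation, and it does not include power corrections. It also requires $xyQ^2\gg\Lambda_{\rm QCD}^2$. Equations (\ref{edgefac}), (\ref{fac}) and (\ref{RG}) hold to all orders and are the starting point for higher logarithmic accuracy.

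\begin{thebibliography}{99}
\bibitem{sHSA} G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D 22 (1980) 2157; A.~V.~Efremov and A.~V.~Radyushkin, Phys.\ Lett.\ B 94 (1980) 245; A.~Duncan and A.~H.~Mueller, Phys.\ Rev.\ D 21 (1980) 1636.
\bibitem{soft} N.~Isgur and C.~H.~Llewellyn Smith, Phys.\ Lett.\ B 217 (1989) 535; H.-n.~Li and G.~Sterman, Nucl.\ Phys.\ B 381 (1992) 129.
\bibitem{NLO} R.~D.~Field, R.~Gupta, S.~Otto and L.~Chang, Nucl.\ Phys.\ B 186 (1981) 429; F.-M.~Dittes and A.~V.~Radyushkin, Sov.\ J.\ Nucl.\ Phys.\ 34 (1981) 293; E.~Braaten and S.-M.~Tse, Phys.\ Rev.\ D 35 (1987) 2255.
\bibitem{MNP} B.~Meli\'c, B.~Ni\v{z}i\'c and K.~Passek, hep-ph/9903426; Phys.\ Rev.\ D 60 (1999) 074004.
\bibitem{BLM} S.~J.~Brodsky, G.~P.~Lepage and P.~B.~Mackenzie, Phys.\ Rev.\ D 28 (1983) 228.
\bibitem{Chen} L.-B.~Chen, W.~Chen, F.~Feng and Y.~Jia, Phys.\ Rev.\ Lett.\ 132 (2024) 201901. We use the corrected version of arXiv:2312.17228, dated August 2024.
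\bibitem{Ji} Y.~Ji, B.-X.~Shi, J.~Wang, Y.-F.~Wang, Y.-M.~Wang and H.-X.~Yu, Phys.\ Rev.\ Lett.\ 134 (2025) 221901.
\bibitem{PMC} \emph{Analysis of the pion electromagnetic form factor with next-to-next-to-leading order QCD corrections}, arXiv:2507.20479.
\bibitem{FM} F.~Feng and J.~P.~Ma, arXiv:0912.2571.
\bibitem{Sch} J.~Schoenleber, arXiv:2209.09015.
\bibitem{TFF} F.~Feng, Y.~Jia, Y.~Liu, G.~Tang, Y.~Wu and Y.~Zhang, arXiv:2612.39617.
\bibitem{LN} B.~O.~Lange and M.~Neubert, Phys.\ Rev.\ Lett.\ 91 (2003) 102001; Z.~L.~Liu and M.~Neubert, arXiv:2003.03393.
\bibitem{NLP} M.~Beneke, M.~Garny, R.~Szafron and J.~Wang, arXiv:1712.04416 and 1808.04742; M.~Beneke, A.~V.~Rusov and M.~Stillger, arXiv:2607.01413.
\bibitem{VMS} A.~Vladimirov, V.~Moos and I.~Scimemi, arXiv:2109.09771.
\bibitem{L1} M.~Beneke and T.~Feldmann, hep-ph/0211358; C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, hep-ph/0303156.
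\bibitem{Bpi} M.~Beneke and T.~Feldmann, hep-ph/0311335; R.~J.~Hill, T.~Becher, S.~J.~Lee and M.~Neubert, hep-ph/0404217.
\bibitem{LNS} A.~J.~Larkoski, D.~Neill and I.~W.~Stewart, arXiv:1412.3108; M.~Beneke et al., arXiv:1809.10631.
\bibitem{CH} S.~Caron-Huot, M.~Kolo\u{g}lu, P.~Kravchuk, D.~Meltzer and D.~Simmons-Duffin, arXiv:2209.00008.
\bibitem{ddim} L.~Magnea and G.~Sterman, Phys.\ Rev.\ D 42 (1990) 4222; M.~Beneke et al., arXiv:2008.04943.
\end{thebibliography}

\end{document}
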